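\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\holim}{holim}

\title{Group structures on sets of phantom maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the set $\Ph(X,Y)$ of homotopy classes of phantom maps between simply connected spaces of finite type has in general no natural group structure. We determine the simply connected finite complexes $Y$ for which $\Ph(-,Y)$ lifts to a group-valued functor. We also determine the simply connected Postnikov pieces and the classifying spaces of compact Lie groups $X$ for which $\Ph(X,-)$ does so.

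In particular, for $n\ge 2$ the functor $\Ph(-,S^n)$ lifts to groups exactly if $n$ is odd or $n=2$, and $\Ph(K(\Z,n),-)$ lifts to groups exactly if $n$ is odd.
\end{abstract}

\tableofcontents

\section{Natural group structures}

A map from a $CW$-complex $X$ to a space $Y$ is a phantom map if its restriction to every finite subcomplex is null-homotopic. The homotopy classes of phantom maps form a pointed set $\Ph(X,Y)$. If $X$ has finite skeleta, then by \cite[Ch.~IX.3]{BK} (see also \cite{McG95}) there is a natural bijection
\begin{equation}\label{limone}
\Ph(X,Y)\cong{\lim_n}^1\,[X,\Omega Y^{(n)}]\ ,
\end{equation}
where $Y^{(n)}$ is the $n$-th Postnikov section of $Y$. If $X$ is a co-$H$-space or $Y$ is an $H$-space, then the groups in this tower are abelian, and $\Ph(X,Y)$ is an abelian group. In general the groups are only nilpotent, and (\ref{limone}) does not provide a group law.

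The first essential phantom maps were found by Adams and Walker \cite{AW} and by Gray \cite{Gray}. The standard calculation is due to Zabrodsky \cite{Zab} and rests on Miller's theorem \cite{Miller}. If $X$ is, for example, a finite product of spaces $K(\Z,n)$ with $n\ge2$, and $Y$ is a simply connected finite complex, then
\begin{equation}\label{zab}
\Ph(X,Y)\cong\prod_{k\ge1}H^k\bigl(X;\pi_{k+1}(Y)\otimes\hat\Z/\Z\bigr)\ .
\end{equation}
The right-hand side is a rational vector space, although no multiplication on $Y$ or comultiplication on $X$ is present. This leads to the question whether $\Ph(X,Y)$ has a natural group structure for all nilpotent spaces of finite type. For background we refer to the surveys of McGibbon \cite{McG95} and Roitberg \cite{Roi}, and to Kihara \cite{Kih18}. We show that the answer is negative, and we find the precise obstruction for the classical sources and targets.

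All spaces, maps and homotopies are pointed. A \textbf{domain} is a connected space of the homotopy type of a $CW$-complex with finite skeleta. A \textbf{target} is a simply connected $CW$-complex with finitely generated homotopy groups. Nothing is lost by considering simply connected targets only, since the tower in (\ref{limone}) does not change if $Y$ is replaced by its universal covering. A \textbf{pair} $(X,Y)$ consists of a domain and a target. A morphism $(X,Y)\to(X',Y')$ consists of homotopy classes $X'\to X$ and $Y\to Y'$.

\begin{ddd}
A \textbf{natural group structure} on a category of pairs is a group structure on $\Ph(X,Y)$ for every object $(X,Y)$ such that all morphisms induce homomorphisms. We say that $\Ph(-,Y)$ \textbf{lifts to groups} if there is such a structure for fixed $Y$ and all maps of domains. We use the same terminology for $\Ph(X,-)$ and maps of targets.
\end{ddd}

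We do not require that the groups are abelian, or that they agree with known group structures.

Natural group structures under rational hypotheses were constructed by Meier \cite{Meier} and McGibbon \cite{McG93}. The most general result of this kind known to us is due to Kihara \cite[Thm.~2.3]{Kih18}; see also \cite{Kih20}. It gives a natural structure of a divisible abelian group for all pairs with the following property.
\begin{enumerate}
\item[(K)] For all $j,k\ge1$, the cup product vanishes on $H^j(X;\Q)\otimes H^k(X;\Q)$, or the rational Whitehead product vanishes on $\pi_{j+1}(Y)\otimes\pi_{k+1}(Y)\otimes\Q$.
\end{enumerate}
For a general pair, Roitberg and Touhey \cite{RT} describe $\Ph(X,Y)$ as the set of orbits of an action of $[X,\Omega\hat Y]$ on the right-hand side of (\ref{zab}); see also \cite[Sec.~5]{IKM}. Here $\hat Y$ is the profinite completion of $Y$. Our method is to write down this action in terms of the Baker--Campbell--Hausdorff formula. It need not be an action by translations. It can be a non-trivial linear action, and this is the source of the obstruction.

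Our results are as follows. The first one is an explicit example.

\begin{theorem}[Thm.~\ref{example}]
There is a bijection
$$\Ph(S^3\times K(\Z,3),S^4)\cong\bigl(\hat\Z/\Z\times\hat\Z/\Z\bigr)\big/\bigl((u,v)\sim(u,v+u)\bigr)\ .$$
There is no group structure on this set for which the degree two map of $S^3$ induces a homomorphism. The same is true for the degree two map of $S^4$.
\end{theorem}

Thus naturality fails in each variable separately. For finite targets the phenomenon is governed by Whitehead products.

\begin{theorem}[Thm.~\ref{targets}]
Let $Y$ be a simply connected finite complex. Then $\Ph(-,Y)$ lifts to groups if and only if all Whitehead products $[\alpha,\beta]$ with $\alpha\in\pi_m(Y)$, $\beta\in\pi_n(Y)$, $m\ge2$ and $n\ge3$ have finite order.
\end{theorem}

Note that products of two classes in $\pi_2(Y)$ are not restricted. For the dual statement we need a class of domains.

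\begin{ddd}\label{posttype}
A \textbf{Postnikov piece} is a target with only finitely many non-trivial homotopy groups. A domain $X$ is \textbf{of Postnikov type} if there are a Postnikov piece $P$ and a map $P\to X$ which is injective in rational cohomology.
\end{ddd}

Every Postnikov piece is of Postnikov type. So is $BG$ for every compact Lie group $G$, since we can take the classifying space of a maximal torus for $P$.

\begin{theorem}[Thm.~\ref{domains}]
Let $X$ be of Postnikov type. Then $\Ph(X,-)$ lifts to groups if and only if all cup products in $\tilde H^*(X;\Q)$ vanish.
\end{theorem}

The sufficiency of this condition is contained in Kihara's theorem; the necessity is the new part. Some hypothesis on $Y$, respectively $X$, is needed in the last two theorems. Indeed, $\Ph(X,Y)$ is trivial whenever $X$ is finite or $Y$ is a Postnikov piece.

In Section~\ref{additive} we define a class of pairs, called central, which contains both the pairs with property (K) and the pairs in (\ref{zab}). On this class a natural group structure exists, but it is not unique.

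\begin{theorem}[Thm.~\ref{central} and Prop.~\ref{nonunique}]
On the full subcategory of central pairs, $\Ph$ has a natural structure of a divisible abelian group. There are infinitely many such structures which differ on $\Ph(K(\Z,3)\times K(\Z,3),S^4)$.
\end{theorem}

\section{Phantom maps as double cosets}\label{cosets}

In this section we describe $\Ph(X,Y)$ as a set of double cosets. This is a form of the rationalization and completion method of \cite{Meier}, \cite{Zab} and \cite{RT}. We give the details since we need the group law and the naturality explicitly.

We fix a pair $(X,Y)$. The spaces $\fg_k:=\pi_k(\Omega Y)\otimes\Q$, $k\ge1$, form a graded Lie algebra $\fg$ under the Samelson product. Up to sign this is the rational Whitehead product of $Y$. We set
$$L^k:=H^k(X;\Q)\otimes\fg_k\ ,\qquad L=L(X,Y):=\prod_{k\ge1}L^k\ .$$
Each $L^k$ is finite-dimensional. The formula
\begin{equation}\label{bracket}
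[x\otimes\alpha,y\otimes\beta]:=(-1)^{jk}(x\cup y)\otimes[\alpha,\beta]\ ,\qquad x\otimes\alpha\in L^j\ ,\quad y\otimes\beta\in L^k\ ,
\end{equation}
makes $L$ an ordinary Lie algebra with $[L^j,L^k]\subseteq L^{j+k}$. It is abelian if (K) holds. For a rational vector space $U$ we write $L_U:=\prod_k L^k\otimes U$, and similarly for graded subspaces of $L$.

For a commutative $\Q$-algebra $R$ we let $N(R)$ be the group of symbols $\exp(u)$, $u\in L_R$, multiplied by the Baker--Campbell--Hausdorff formula. It is the limit of the groups $N_n(R)$ which are obtained in the same way from the nilpotent Lie algebras $L/\prod_{k>n}L^k$. We further set
$$G_n:=[X,\Omega Y^{(n+1)}]\ .$$
The structure maps of all towers will be denoted by $\tau$. Note that $\tau\colon N_{n+1}(\Q)\to N_n(\Q)$ is surjective. The following lemma is standard, compare \cite{Sch}.

\begin{lem}\label{malcev}
The group $G_n$ is finitely generated nilpotent, and its rationalization is $N_n(\Q)$. This identification is natural in the pair and compatible with $\tau$.
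\end{lem}
\begin{proof}
The group $G_n$ depends only on the $(n+1)$-skeleton of $X$, which we can assume to be finite. By \cite[Ch.~II]{HMR} it is finitely generated nilpotent with rationalization $[X,H]$, where $H:=\Omega Y^{(n+1)}_\Q$. By \cite{MM} the Hopf algebra $\mathcal U:=H_*(H;\Q)$ is the enveloping algebra of $\fg/\fg_{>n}$.

Since $H$ is a product of rational Eilenberg--MacLane spaces, $f\mapsto f_*$ identifies $[X,H]$ with the group of coalgebra maps $H_*(X;\Q)\to\mathcal U$ under convolution. These maps are the group-like elements of total degree zero in $H^*(X;\Q)\hat\otimes\,\mathcal U$, considered as a Hopf algebra over $H^*(X;\Q)$ and completed with respect to the cohomological degree. The primitive elements of total degree zero form the Lie algebra $L/\prod_{k>n}L^k$. The exponential series maps them bijectively to the group-like ones, and it turns the Baker--Campbell--Hausdorff product into the multiplication. All these identifications are natural.
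\end{proof}

Let $\A:=\hat\Z\otimes\Q$ be the ring of finite adeles, and let $\hat G_n$ be the profinite completion of $G_n$. The image of $G_n$ in $N_n(\Q)$ is contained in a subgroup of the form $\exp(\Lambda)$ for a lattice $\Lambda$. The closure $\exp(\Lambda\otimes\hat\Z)$ of this subgroup in $N_n(\A)$ is profinite. Hence $G_n\to N_n(\Q)$ has a unique continuous extension $\hat G_n\to N_n(\A)$. We omit this homomorphism from the notation.

\begin{lem}\label{square}
We have $N_n(\A)=\hat G_n\cdot N_n(\Q)$ and $G_n\cong\hat G_n\times_{N_n(\A)}N_n(\Q)$.
\end{lem}
\begin{proof}
This is the arithmetic square of a finitely generated nilpotent group, see \cite{MP}. For an abelian group it follows by tensoring with the exact sequence of flat groups
$$0\to\Z\to\hat\Z\oplus\Q\to\A\to0\ .$$
Profinite completion and the passage to rational or adelic points preserve central extensions of finitely generated nilpotent groups. The general case therefore follows by induction on the nilpotency class.
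\end{proof}

\begin{ddd}
We let $C=C(X,Y)\subseteq N(\A)$ be the image of the compact group $\lim_n\hat G_n$.
\end{ddd}

We have $\hat G_n\cong[X,\Omega\hat Y^{(n+1)}]$, see \cite[Ch.~VI]{BK} or \cite{MP}. Furthermore, $[X,\Omega\hat Y]\to\lim_n\hat G_n$ is surjective by the Milnor sequence. Hence $C$ is also the image of a natural homomorphism
\begin{equation}\label{imageC}
[X,\Omega\hat Y]\to N(\A)\ .
\end{equation}

\begin{prop}\label{double}
There is a bijection of pointed sets
$$C\backslash N(\A)/N(\Q)\stackrel{\sim}{\to}\Ph(X,Y)\ ,\qquad x\mapsto[x]\ ,$$
which is natural in the pair.
\end{prop}
\begin{proof}
We use (\ref{limone}). Recall that $\lim^1G_n$ is the quotient of $\prod_nG_n$ by the relation $(c_n)\sim(g_nc_n\tau(g_{n+1})^{-1})$ for $(g_n)\in\prod_nG_n$.

Let $x=(x_n)\in N(\A)$. By Lemma~\ref{square} we can write
\begin{equation}\label{decomp}
x_n=k_n^{-1}q_n\ ,\qquad k_n\in\hat G_n\ ,\quad q_n\in N_n(\Q)\ .
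\end{equation}
Since $\tau(x_{n+1})=x_n$, the elements $k_n\tau(k_{n+1})^{-1}$ and $q_n\tau(q_{n+1})^{-1}$ have the same image in $N_n(\A)$. Hence they come from a unique $c_n\in G_n$. We let $[x]$ be the class of $(c_n)$.

Any other decomposition (\ref{decomp}) is of the form $(g_nk_n,g_nq_n)$ with $g_n\in G_n$, and gives an equivalent sequence. Multiplying $x$ by an element of $C$ from the left and by an element of $N(\Q)$ from the right amounts to multiplying $(k_n)$ and $(q_n)$ from the right by compatible families. This does not change $(c_n)$. So we get a well-defined natural map on double cosets.

We show surjectivity. Let $(c_n)$ be given. The maps $\hat G_{n+1}\to\hat G_n$, $k\mapsto c_n\tau(k)$, form a tower of non-empty compact Hausdorff spaces. Its limit is non-empty, so there are $k_n$ with $k_n=c_n\tau(k_{n+1})$. Since the tower $(N_n(\Q))$ is surjective, we can inductively choose $q_n$ with $q_n=c_n\tau(q_{n+1})$. Then $x:=(k_n^{-1}q_n)$ is a preimage.

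Finally assume that $[x]=[x']$. After changing the decomposition of $x'$ we can assume that both elements give the same sequence $(c_n)$. Then $k:=(k_n^{-1}k'_n)$ and $q:=(q_n^{-1}q'_n)$ are compatible families, and $x'=k^{-1}xq$.
\end{proof}

\section{The normal form}

In order to calculate with these double cosets we need representatives for $N(\A)/N(\Q)$ which are preserved by all morphisms of pairs. It suffices to make a single choice which does not involve the spaces. We fix a decomposition of rational vector spaces
\begin{equation}\label{complement}
\A=W\oplus\Q\ .
\end{equation}
Then $W\cong\A/\Q\cong\hat\Z/\Z$.

\begin{lem}\label{normal}
Let $I=\prod_kI^k\subseteq L$ be a graded Lie subalgebra. Every element of $\exp(I_\A)$ can be written uniquely as $\exp(w)\exp(q)$ with $w\in I_W$ and $q\in I$.
\end{lem}
\begin{proof}
The component of degree $k$ of the equation $\exp(z)=\exp(w)\exp(q)$ reads
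$$z_k=w_k+q_k+B_k(w_1,q_1,\dots,w_{k-1},q_{k-1})\ ,$$
where $B_k$ is a Lie polynomial with rational coefficients. Since $I^k\otimes\A=(I^k\otimes W)\oplus I^k$, these equations determine $w_k$ and $q_k$ by induction on $k$.
\end{proof}

\begin{kor}\label{param}
The map $L_W\to\Ph(X,Y)$, $w\mapsto[\exp(w)]$, is surjective and natural in the pair. It is bijective if $C$ is trivial.
\end{kor}
\begin{proof}
We combine Lemma~\ref{normal} for $I=L$ with Proposition~\ref{double}. A morphism of pairs induces a graded homomorphism $L\to L'$ of rational Lie algebras, whose extension to $\A$ maps $L_W$ to $L'_W$.
\end{proof}

\section{Additive structures}\label{additive}

In this section we give two constructions of natural group structures. The first one applies if $C$ acts on $L_W$ by translations.

\begin{ddd}
A pair is called \textbf{central} if $[z,L]=0$ for all $z\in L_\A$ with $\exp(z)\in C$.
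\end{ddd}

A pair with property (K) is central since $L$ is abelian. A pair with $C=1$ is central, too. By Corollary~\ref{vanish} this includes all pairs where $X$ is of Postnikov type and $Y$ is finite.

\begin{theorem}\label{central}
For a central pair there is a unique group structure on $\Ph(X,Y)$ such that the map $L_W\to\Ph(X,Y)$ is additive. It is abelian, divisible, and natural for all morphisms between central pairs.
\end{theorem}
\begin{proof}
The set $\mathfrak c:=\{z\in L_\A\mid\exp(z)\in C\}$ is an additive subgroup of the center of $L_\A$. We decompose $z\in\mathfrak c$ as $z=z_W+z_\Q$ according to (\ref{complement}). For $u\in L$ we have $[z_W,u]\in L_W$ and $[z_\Q,u]\in L$, and the sum of these brackets is zero. So both vanish, and $z_W$ and $z_\Q$ are central in $L_\A$. It follows that
$$\exp(z)\exp(w)=\exp(w+z_W)\exp(z_\Q)\ ,\qquad w\in L_W\ .$$
By Lemma~\ref{normal} the fibres of $L_W\to\Ph(X,Y)$ are thus the cosets of the subgroup $\{z_W\mid z\in\mathfrak c\}$. The assertions now follow from Corollary~\ref{param}.
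\end{proof}

\begin{prop}\label{nonunique}
As $W$ varies, Theorem~\ref{central} produces infinitely many different group laws on $\Ph(K(\Z,3)\times K(\Z,3),S^4)$.
\end{prop}
\begin{proof}
For this pair $C=1$ by Corollary~\ref{vanish}. The Lie algebra $\fg$ has a basis $\alpha,[\alpha,\alpha]$ in degrees $3$ and $6$. The rational cohomology of the domain is the exterior algebra on two classes $x,y$ of degree $3$. Therefore $L$ is the Heisenberg algebra with basis $\xi:=x\otimes\alpha$, $\eta:=y\otimes\alpha$ and $\zeta:=[\xi,\eta]$.

We choose linearly independent $u,v\in W$ and set $f:=[\exp(u\xi)]$ and $g:=[\exp(v\eta)]$. For every $\lambda\in\Q$ there is a complement $W_\lambda$ of $\Q$ in $\A$ which contains $u+\lambda$ and $v$. Since $f=[\exp((u+\lambda)\xi)]$, the sum of $f$ and $g$ with respect to $W_\lambda$ is the class of
$$\exp\bigl((u+\lambda)\xi+v\eta\bigr)=\exp\Bigl(u\xi+v\eta+\frac{\lambda v}{2}\zeta\Bigr)\exp(\lambda\xi)\ .$$
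By Corollary~\ref{param}, applied to $W$, these classes are pairwise different.
\end{proof}

The second construction does not use $W$. It shows that Whitehead products of two-dimensional classes are harmless.

\begin{prop}\label{degreeone}
Let $Y$ be a target such that $[\fg_j,\fg_k]=0$ for all $j\ge1$ and $k\ge2$. Then $\Ph(-,Y)$ lifts to divisible abelian groups.
\end{prop}
\begin{proof}
For every domain $X$ the ideal $Z:=\prod_{k\ge2}L^k$ is central in $L$. Hence the additive group $Z_\A$ acts on $C\backslash N(\A)/N(\Q)$ by multiplication. We claim that this action is transitive.

We have $N(\A)/\exp(Z_\A)=L^1\otimes\A$. Let $\Pi\subset L^1$ be the lattice spanned by the elements $x\otimes\alpha$ with $x\in H^1(X;\Z)$ and $\alpha\in\pi_1(\Omega Y)$. The composition
$$X\stackrel{x}{\to}S^1\stackrel{\alpha}{\to}\Omega Y$$
gives an element of $C$ which projects to $x\otimes\alpha$. Since $C$ is compact, its image in $L^1\otimes\A$ contains $\Pi\otimes\hat\Z$. Because $L^1\otimes\A=\Pi\otimes\hat\Z+L^1$, we get $N(\A)=C\exp(Z_\A)N(\Q)$. This proves the claim.

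The natural map $z\mapsto[\exp(z)]$ therefore identifies $\Ph(X,Y)$ with the quotient of $Z_\A$ by the stabilizer of the base point. We equip $\Ph(X,Y)$ with the quotient group structure.
\end{proof}

\section{The obstruction}

We now consider the opposite situation, in which the equivalence relation comes from a linear action. Then the orbit of zero is a single point, while other orbits can be infinite. We will detect this difference by a self-map of the pair.

\begin{ddd}\label{splitting}
A \textbf{splitting} of a pair is a triple $(I,V,\Pi)$ with the following properties.
\begin{enumerate}
\item $I=\prod_kI^k$ is a graded ideal of $L$.
\item $V$ is an abelian subalgebra contained in $L^a$ for some $a\ge1$, and $L=I\oplus V$ as a vector space.
\item $\Pi\subset V$ is a lattice, and $C=\exp(\Pi\otimes\hat\Z)$.
\end{enumerate}
\end{ddd}

Given a splitting, the group $V$ acts linearly on $I_W$ by
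$$e^{\ad\gamma}w=w+[\gamma,w]+\tfrac12[\gamma,[\gamma,w]]+\dots\ ,\qquad\gamma\in V\ ,\quad w\in I_W\ .$$

\begin{lem}\label{orbits}
If $(I,V,\Pi)$ is a splitting of $(X,Y)$, then $w\mapsto[\exp(w)]$ induces a bijection from the set of $\Pi$-orbits in $I_W$ to $\Ph(X,Y)$.
\end{lem}
\begin{proof}
The projection $L\to V$ induces a homomorphism $\rho\colon N(\A)\to V\otimes\A$ with kernel $\exp(I_\A)$. Given $x\in N(\A)$, we write $\rho(x)=\kappa+v$ with $\kappa\in\Pi\otimes\hat\Z$ and $v\in V$. Then $\exp(-\kappa)\,x\exp(-v)$ belongs to $\exp(I_\A)$ and to the double coset of $x$. Now surjectivity follows from Lemma~\ref{normal}.

For $\gamma\in\Pi$ and $w\in I_W$ we have
\begin{equation}\label{conj}
\exp(\gamma)\exp(w)=\exp(e^{\ad\gamma}w)\exp(\gamma)\ ,
\end{equation}
and $\exp(\gamma)\in C\cap N(\Q)$. Hence our map is constant on orbits.

Conversely, assume that $\exp(w')=\exp(\gamma)\exp(w)\,q$ with $w,w'\in I_W$, $\gamma\in\Pi\otimes\hat\Z$ and $q\in N(\Q)$. Applying $\rho$ we get
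$$\gamma=-\rho(q)\in(\Pi\otimes\hat\Z)\cap V=\Pi\ .$$
By (\ref{conj}) and the uniqueness in Lemma~\ref{normal} we conclude that $w'=e^{\ad\gamma}w$.
\end{proof}

\begin{prop}\label{obstruction}
Let $(I,V,\Pi)$ be a splitting of $(X,Y)$ with $[V,I]\ne0$. Let $\psi$ be an endomorphism of the pair which induces an automorphism of $L$, preserves $I$, and acts on $V$ as multiplication by $2$. Then there is no group structure on $\Ph(X,Y)$ for which $\psi_*$ is a homomorphism.
\end{prop}
\begin{proof}
All non-empty fibres of a homomorphism have the same cardinality. It therefore suffices to show that the fibre of $\psi_*$ over the base point has one element, and that $\psi_*$ is not injective. We use Lemma~\ref{orbits}.

The orbit of $0\in I_W$ is $\{0\}$, and $\psi$ is injective on $I_W$. This gives the first assertion.

For the second we choose a homogeneous element $u\in I^b$ with $[V,u]\ne0$. Then $\Lambda:=[\Pi,u]$ is a non-zero finitely generated subgroup of the rational vector space $I^{a+b}$. Hence there is $\gamma\in\Pi$ with $\frac12[\gamma,u]\notin\Lambda$. We choose $0\ne t\in W$ and set
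$$w:=u\otimes t\ ,\qquad w':=e^{\ad(\gamma/2)}w\ .$$
Since $\psi(\gamma/2)=\gamma$, we have $\psi(w')=e^{\ad\gamma}\psi(w)$. Thus $w$ and $w'$ define classes with the same image under $\psi_*$.

Assume that $w'=e^{\ad\delta}w$ for some $\delta\in\Pi$. Comparing the components of degree $a+b$ we get $\frac12[\gamma,u]=[\delta,u]\in\Lambda$, contrary to the choice of $\gamma$. So the two classes are different.
\end{proof}

\section{Finite targets}

We first construct splittings from products of a sphere and an Eilenberg--MacLane space. Here and in the next section we use the vanishing results of Section~\ref{vanishing}.

\begin{lem}\label{product}
Let $Y$ be a simply connected finite complex, and let $X:=S^a\times K(\Z,b)$ with $a\ge1$ and $b\ge2$. Let $i\colon S^a\to X$ and $r\colon X\to S^a$ be the inclusion and the projection. Then
$$I:=\ker\bigl(i^*\colon L(X,Y)\to L(S^a,Y)\bigr)\ ,\qquad V:=r^*L(S^a,Y)\cong\fg_a\ ,$$
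and the image $\Pi$ of $\pi_a(\Omega Y)$ in $V$ form a splitting of $(X,Y)$.
\end{lem}
\begin{proof}
The Lie algebra $L(S^a,Y)$ is abelian and concentrated in degree $a$. Since $r\circ i=\id$, the first two conditions of Definition~\ref{splitting} hold.

The cofibre of $i$ is $S^a_+\wedge K(\Z,b)$. By Theorem~\ref{millerzab} the space
$$\Map_*(S^a_+\wedge K(\Z,b),\hat Y)\cong\Map\bigl(S^a,\Map_*(K(\Z,b),\hat Y)\bigr)$$
is weakly contractible. Hence $i^*\colon[X,\Omega\hat Y]\to[S^a,\Omega\hat Y]$ is injective, and its right inverse $r^*$ is bijective. By (\ref{imageC}) we get $C(X,Y)=r^*C(S^a,Y)$. For the pair $(S^a,Y)$ the tower $(G_n)$ is eventually constant with value $\pi_a(\Omega Y)$. This gives $C(X,Y)=\exp(\Pi\otimes\hat\Z)$.
\end{proof}

\begin{theorem}\label{example}
There is a bijection
$$\Ph(S^3\times K(\Z,3),S^4)\cong(W\times W)\big/\bigl((u,v)\sim(u,v+u)\bigr)\ .$$
The degree two maps of $S^3$ and of $S^4$ act by $(u,v)\mapsto(u,2v)$ and $(u,v)\mapsto(2u,4v)$, respectively. Neither of these two maps is a homomorphism for any group structure.
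\end{theorem}
\begin{proof}
Let $s$ and $\iota$ be the fundamental cohomology classes of $S^3$ and $K(\Z,3)$, and let $\alpha\in\pi_3(\Omega S^4)$ be a generator. Then $L$ has the basis $\xi:=s\otimes\alpha$, $\eta:=\iota\otimes\alpha$, $\zeta:=[\xi,\eta]$. In the splitting of Lemma~\ref{product} the ideal $I$ is spanned by $\eta$ and $\zeta$, and $\Pi=\Z\xi$. Since
$$e^{\ad\xi}(u\eta+v\zeta)=u\eta+(v+u)\zeta\ ,$$
the bijection is given by Lemma~\ref{orbits}.

The two maps of degree two send $(\xi,\eta,\zeta)$ to $(2\xi,\eta,2\zeta)$ and $(2\xi,2\eta,4\zeta)$, respectively. Proposition~\ref{obstruction} applies to both.
\end{proof}

In this example the obstruction can be read off directly. For $u\ne0$ the classes of $(u,0)$ and $(u,u/2)$ are different and are identified by both maps, whereas only the base point is mapped to the base point.

\begin{theorem}\label{targets}
For a simply connected finite complex $Y$ the following assertions are equivalent.
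\begin{enumerate}
\item\label{t1} $\Ph(-,Y)$ lifts to groups.
\item\label{t2} $\Ph(-,Y)$ lifts to divisible abelian groups.
\item\label{t3} For $m\ge2$ and $n\ge3$, all Whitehead products of elements of $\pi_m(Y)$ with elements of $\pi_n(Y)$ have finite order.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{degreeone}, assertion~\ref{t3} implies~\ref{t2}, and~\ref{t2} clearly implies~\ref{t1}.

Assume that~\ref{t3} fails. Then there are $\alpha\in\fg_a$ and $\beta\in\fg_b$ with $a\ge1$, $b\ge2$ and $[\alpha,\beta]\ne0$. We consider $X:=S^a\times K(\Z,b)$ with the splitting of Lemma~\ref{product}. Let $s\in H^a(X;\Q)$ and $\iota\in H^b(X;\Q)$ be the fundamental classes of the factors. Then $s\otimes\alpha\in V$ and $\iota\otimes\beta\in I$, and their bracket is non-zero by (\ref{bracket}).

Let $\psi\colon X\to X$ be the product of the degree two map of $S^a$ with the identity. It is an isomorphism in rational cohomology, and it is compatible with $i$ and $r$. Hence it induces an automorphism of $L$ which preserves $I$ and acts by $2$ on $V$. By Proposition~\ref{obstruction}, assertion~\ref{t1} fails.
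\end{proof}

\begin{kor}
For $n\ge2$ the functor $\Ph(-,S^n)$ lifts to groups if and only if $n$ is odd or $n=2$.
\end{kor}
\begin{proof}
For odd $n$ the Lie algebra $\fg$ is abelian. For even $n$ it has a basis $\alpha,[\alpha,\alpha]$ with $\alpha\in\fg_{n-1}$, and $[\alpha,\alpha]$ is central.
\end{proof}

\section{Domains of Postnikov type}

The Eckmann--Hilton dual of the product in Lemma~\ref{product} is a wedge of an Eilenberg--MacLane space and a sphere. The fibre of its projection to the first summand is not a finite complex, so that Theorem~\ref{millerzab} does not apply. We use instead that this fibre is an iterated suspension.

\begin{lem}\label{wedge}
Let $X$ be of Postnikov type, and let $a,b\ge2$. We set $B:=K(\Z,a+1)$ and $Y:=B\vee S^{b+1}$, with inclusion $i\colon B\to Y$ and projection $r\colon Y\to B$. Then
$$I:=\ker\bigl(r_*\colon L(X,Y)\to L(X,B)\bigr)\ ,\qquad V:=i_*L(X,B)\cong H^a(X;\Q)\ ,$$
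and the image $\Pi$ of $H^a(X;\Z)$ in $V$ form a splitting of $(X,Y)$.
\end{lem}
\begin{proof}
The Lie algebra $L(X,B)$ is abelian and concentrated in degree $a$, and $r\circ i=\id$. So it remains to calculate $C(X,Y)$.

Let $j\colon F\to Y$ be the homotopy fibre of $r$. Pulling back the path fibration of $B$, we see that $F$ is the union of the contractible path space and $\Omega B\times S^{b+1}$ along $\Omega B$. Hence
$$F\simeq\Sigma^{b+1}\bigl(K(\Z,a)_+\bigr)\ .$$
Since $b+1\ge3$, Corollary~\ref{vanish} gives $C(X,F)=1$.

Profinite completion preserves fibre sequences of simply connected spaces of finite type, and $r$ has the section $i$. Therefore
$$[X,\Omega\hat Y]=j_*[X,\Omega\hat F]\cdot i_*[X,\Omega\hat B]\ .$$
By (\ref{imageC}) we get $C(X,Y)=i_*C(X,B)$. For the pair $(X,B)$ the tower $(G_n)$ is eventually constant with value $H^a(X;\Z)$. This gives $C(X,Y)=\exp(\Pi\otimes\hat\Z)$.
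\end{proof}

\begin{theorem}\label{domains}
For a domain $X$ of Postnikov type the following assertions are equivalent.
\begin{enumerate}
\item\label{d1} $\Ph(X,-)$ lifts to groups.
\item\label{d2} $\Ph(X,-)$ lifts to divisible abelian groups.
\item\label{d3} All cup products in $\tilde H^*(X;\Q)$ vanish.
\end{enumerate}
\end{theorem}
\begin{proof}
If~\ref{d3} holds, then every pair $(X,Y)$ has property (K). So~\ref{d2} follows from \cite[Thm.~2.3]{Kih18} or from Theorem~\ref{central}. Clearly~\ref{d2} implies~\ref{d1}.

Assume that $x\cup y\ne0$ for some $x\in\tilde H^a(X;\Q)$ and $y\in\tilde H^b(X;\Q)$. By Definition~\ref{posttype} we have $H^1(X;\Q)=0$, so that $a,b\ge2$. We consider $Y:=K(\Z,a+1)\vee S^{b+1}$ with the splitting of Lemma~\ref{wedge}. Let $\alpha\in\fg_a$ and $\beta\in\fg_b$ be the bottom classes of the two summands. The rational homotopy Lie algebra of a wedge is the free product of those of the summands \cite{FHT}, so $[\alpha,\beta]\ne0$. By (\ref{bracket}) the elements $x\otimes\alpha\in V$ and $y\otimes\beta\in I$ have a non-zero bracket.

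Let $\psi\colon Y\to Y$ be the wedge of the multiplication by $2$ on $K(\Z,a+1)$ and the identity of the sphere. This is a rational equivalence compatible with $i$ and $r$. Hence it induces an automorphism of $L$ which preserves $I$ and acts by $2$ on $V$. By Proposition~\ref{obstruction}, assertion~\ref{d1} fails.
\end{proof}

\begin{kor}
For $n\ge2$ the functor $\Ph(K(\Z,n),-)$ lifts to groups if and only if $n$ is odd. For a compact Lie group $G$ the functor $\Ph(BG,-)$ lifts to groups if and only if $G$ is finite.
\end{kor}
\begin{proof}
The algebra $H^*(K(\Z,n);\Q)$ is exterior on one generator for odd $n$, and polynomial for even $n$. The algebra $H^*(BG;\Q)$ is the ring of invariants of a finite group acting on a polynomial algebra in $\mathrm{rank}(G)$ variables. It has no zero divisors, and it equals $\Q$ only if $G$ is finite.
\end{proof}

For example, by Theorem~\ref{central} the sets $\Ph(\CP^\infty,Y)$ are naturally groups as long as $Y$ runs over finite targets. This structure cannot be extended to the target $K(\Z,3)\vee S^3$.

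\section{Maps into profinite completions}\label{vanishing}

This section contains the vanishing results for the group $C$ which were used above. It depends only on Section~\ref{cosets}. For finite targets we need the following consequence of Miller's theorem.

\begin{theorem}[\cite{Miller}, \cite{Zab}]\label{millerzab}
If $P$ is a Postnikov piece and $F$ is a simply connected finite complex, then $\Map_*(P,\hat F)$ is weakly contractible.
\end{theorem}

For suspensions we use $p$-profinite homotopy theory. A space is called $p$-finite if it has finitely many components and finitely many non-trivial homotopy groups, all of which are finite $p$-groups. A $p$-profinite space is a pro-object of the $\infty$-category of $p$-finite spaces. The completion functor $Z\mapsto Z^\vee$ from spaces to $p$-profinite spaces is left adjoint to the homotopy limit. For a target $F$ the homotopy limit of $F^\vee$ is the $p$-completion $\hat F_p$, see \cite[Lect.~31]{Lurie}, and $\hat F=\prod_p\hat F_p$. The following theorem is derived in \cite{Lurie} from the exactness of Lannes' functor $T$ \cite{Lannes}.

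\begin{theorem}[{\cite[Lect.~28 and 29]{Lurie}}]\label{atomic}
For a connected $p$-finite space $E$, the mapping object functor $Z\mapsto Z^E$ on $p$-profinite spaces preserves finite homotopy colimits.
\end{theorem}

In order to apply it we approximate a Postnikov piece by $p$-finite spaces.

\begin{lem}\label{approx}
Let $P$ be a Postnikov piece and $p$ a prime. There are a sequence $E_1\to E_2\to\dots$ of connected $p$-finite spaces and a mod $p$ homology equivalence from its homotopy colimit to $P$.
\end{lem}
\begin{proof}
Let $E$ be the homotopy fibre of the localization $P\to P[1/p]$. The fibre of $E\to P$ is $\Omega P[1/p]$, which is connected and mod $p$ acyclic. Hence $E\to P$ is a mod $p$ homology equivalence. The space $E$ is connected and nilpotent. It has finitely many non-trivial homotopy groups, and these are countable abelian $p$-torsion groups. So $E$ is built from a point by finitely many principal fibrations
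$$K(A,n)\to E'\to E''\ ,$$
where $n\ge1$ and $A$ is a countable abelian $p$-torsion group.

We assume by induction that $E''$ is the homotopy colimit of a sequence of connected $p$-finite spaces $E''_i$. Using mapping telescopes, we can assume that the $E''_i$ form an exhausting sequence of subcomplexes with finite skeleta. A cellular cocycle representing the $k$-invariant takes only finitely many values on the cells of $E''_i$. We can thus choose finite subgroups $A_1\subseteq A_2\subseteq\dots$ with union $A$ such that its restriction to $E''_i$ has values in $A_i$. This gives compatible maps $E''_i\to K(A_i,n+1)$. Their homotopy fibres are connected $p$-finite spaces with homotopy colimit $E'$.
\end{proof}

\begin{prop}\label{suspension}
Let $P$ be a Postnikov piece, and let $F=\Sigma^3Z$ for a pointed $CW$-complex $Z$ with finite skeleta. Then $[P,\Omega\hat F]$ is trivial.
\end{prop}
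\begin{proof}
We fix a prime $p$ and a sequence $(E_i)$ as in Lemma~\ref{approx}. Completion commutes with suspension. By Theorem~\ref{atomic} we therefore have
$$M:=(F^\vee)^{E_i}\simeq\Sigma^3\bigl((Z^\vee)^{E_i}\bigr)$$
in pointed $p$-profinite spaces. By adjunction, every pointed map from $M$ to a $p$-finite space without homotopy groups above degree $2$ is null-homotopic.

We represent $M$ by a cofiltered system $(M_\nu)$ of pointed $p$-finite spaces, and apply this observation to the maps from $M$ to the second Postnikov sections of the $M_\nu$. It shows that the systems $(\pi_k(M_\nu))$ are pro-trivial for $k\le2$. Since all homotopy groups of the $M_\nu$ are finite, we have $\pi_k(\holim_\nu M_\nu)=\lim_\nu\pi_k(M_\nu)$. Hence the space of unpointed maps
$$\Map(E_i,\hat F_p)\simeq\holim_\nu M_\nu$$
is $2$-connected.

The space $\hat F_p$ is local with respect to mod $p$ homology, so that
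$$\Map(P,\hat F_p)\simeq\holim_i\Map(E_i,\hat F_p)\ .$$
By the Milnor sequence this space is simply connected. The evaluation at the base point of $P$ has a section. Therefore $[P,\Omega\hat F_p]=\pi_1\Map_*(P,\hat F_p)$ injects into $\pi_1\Map(P,\hat F_p)$ and is trivial. We finally take the product over all primes.
\end{proof}

\begin{kor}\label{vanish}
Let $X$ be of Postnikov type. Let $F$ be a simply connected finite complex, or the threefold suspension of a pointed complex with finite skeleta. Then $C(X,F)=1$.
\end{kor}
\begin{proof}
We choose $P\to X$ as in Definition~\ref{posttype}. By (\ref{imageC}) together with Theorem~\ref{millerzab} or Proposition~\ref{suspension} we have $C(P,F)=1$. The induced map $L(X,F)_\A\to L(P,F)_\A$ is injective, so it embeds $C(X,F)$ into $C(P,F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J.~F.~Adams and G.~Walker, \emph{An example in homotopy theory}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 699--700.

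\bibitem{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{Gray} B.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem{HMR} P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{IKM} K.~Iriye, D.~Kishimoto and T.~Matsushita, \emph{Relative phantom maps}, arXiv:1710.00475.

\bibitem{Kih18} H.~Kihara, \emph{Groups of homotopy classes of phantom maps}, Algebr. Geom. Topol. \textbf{18} (2018), 583--612.

\bibitem{Kih20} H.~Kihara, \emph{Phantom maps and fibrations}, arXiv:2004.00290.

\bibitem{Lannes} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

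\bibitem{Lurie} J.~Lurie, \emph{Topics in algebraic topology: The Sullivan conjecture}, lecture notes for course 18.917, Fall 2007, MIT OpenCourseWare.

\bibitem{MP} J.~P.~May and K.~Ponto, \emph{More concise algebraic topology}, University of Chicago Press, 2012.

\bibitem{McG93} C.~A.~McGibbon, \emph{Clones of spaces and maps in homotopy theory}, Comment. Math. Helv. \textbf{68} (1993), 263--277.

\bibitem{McG95} C.~A.~McGibbon, \emph{Phantom maps}, in: Handbook of algebraic topology, North-Holland, 1995, 1209--1257.

\bibitem{Meier} W.~Meier, \emph{Localisation, compl\'etion, et applications fant\^omes}, C. R. Acad. Sci. Paris \textbf{281} (1975), 787--789.

\bibitem{Miller} H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

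\bibitem{Roi} J.~Roitberg, \emph{Computing homotopy classes of phantom maps}, CRM Proc. Lecture Notes \textbf{6} (1994), 141--168.

\bibitem{RT} J.~Roitberg and P.~Touhey, \emph{The homotopy fiber of profinite completion}, Topology Appl. \textbf{103} (2000), 295--307.

\bibitem{Sch} H.~Scheerer, \emph{On rationalized $H$- and co-$H$-spaces}, Manuscripta Math. \textbf{51} (1985), 63--87.

\bibitem{Zab} A.~Zabrodsky, \emph{On phantom maps and a theorem of H.~Miller}, Israel J. Math. \textbf{58} (1987), 129--143.

\end{thebibliography}

\end{document}
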